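\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\bu{\mathbf u}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}

\title{\bf Factorizing S-matrices, quantum symmetries\\ and non-injective wedge algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

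\begin{document}
\maketitle

\begin{abstract}
The operator-algebraic approach to integrable quantum field theory attaches a von Neumann algebra, the wedge algebra, to each factorizing S-matrix without bound states. We show that this algebra need not be hyperfinite, even for a regular S-matrix with three particle species. The examples are the periodic $O(N)$ S-matrices, $N\ge3$. For these, even wedges at a positive spacelike distance fail to generate a spatial tensor product, and the failure persists over at least $(\frac12-o(1))\log N$ Compton wavelengths. The obstruction is general: an injective wedge algebra forces the quantum symmetry groups of the S-matrix to be co-amenable. We also obtain a non-injective tracial Bo\.zejko--Speicher algebra with an involutive twist.
\end{abstract}

\tableofcontents

\section*{Introduction}

The local algebras of a quantum field theory are expected to be copies of the hyperfinite type $\mathrm{III}_1$ factor, whatever the interaction. Buchholz, D'Antoni and Fredenhagen \cite{bdf} derived this, up to a center, from assumptions on phase space and on scaling behavior. In two dimensions the expectation can be tested against scattering data alone. Every factorizing S-matrix $S$ without bound states determines a von Neumann algebra $\cM$ of fields localized in a wedge \cite{lech,ls,al}, and observables in bounded regions are obtained by intersecting translates of $\cM$ and $\cM'$.

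Is $\cM$ always hyperfinite, or equivalently injective? It is for the free and Ising S-matrices \cite{bl,lech05}, and more generally whenever the modular nuclearity condition of \cite{bl} holds at all distances. To our knowledge the general question has remained undecided. We answer it in the negative (see Theorem~\ref{th.tl} and Proposition~\ref{pr.exist}). Let $\cM_a\subseteq\cM$ be the algebra of the wedge pushed into itself by a spatial distance $a$.

\begin{theoremN}
For each $N\ge3$ there is a regular $O(N)$-invariant factorizing S-matrix on $\bC^N$ whose wedge algebra $\cM$ is not injective. Moreover, for all sufficiently small $a>0$, multiplication on $\cM_a\odot\cM'$ is unbounded for the minimal tensor norm.
\end{theoremN}

The last property excludes every injective algebra between $\cM_a$ and $\cM$, whereas a failure of the split property excludes only type I factors. It also occurs at large distances (Theorem~\ref{th.dist}). Here $m$ is the mass of the particles.

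\begin{theoremN}
Let $c<\frac12$. If $N$ is large enough, the unboundedness in Theorem 1 holds for all $a$ with $0\le ma\le c\log N$.
\end{theoremN}

The S-matrices themselves are old. They were found by Horta\c{c}su, Schroer and Thun \cite{hst}, and have reappeared in the S-matrix bootstrap as the periodic Yang--Baxter solution \cite{chkv,gz}. Their values lie in the Temperley--Lieb algebra, so they commute with a quantum group much larger than $O(N)$, as has been observed in \cite{dl,rs}. In the compact setting this is Wang's free orthogonal quantum group $O_N^+$ \cite{wang}. We show that it acts on $\cM$, and that its lack of co-amenability is incompatible with injectivity.

The closest abstract result is the theorem of Vaes \cite{vaes} that co-amenability is necessary for a compact Kac algebra to act strictly outerly on an injective factor. Our Proposition~\ref{pr.ineq} expresses the same obstruction as a norm inequality, which we prove directly. Detecting non-injectivity of Fock space algebras by such inequalities is the method of Nou \cite{nou}, who treated the Yang--Baxter Gaussian algebras of Bo\.zejko and Speicher \cite{bs} with twists $T$ of norm less than one. Wedge algebras belong to the non-tracial version of that family, the twisted Araki--Woods algebras of Correa da Silva and Lechner \cite{cl}. Their twists satisfy $T^2=1$, like those of bosons and fermions, so estimates requiring $\|T\|<1$ do not reach them. Free constructions of nets, as in \cite{ltu}, likewise lie outside the class defined by unitary S-matrices.

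We do not construct observables in bounded regions, and we do not decide injectivity for scalar S-matrices. For the periodic S-matrices we do show that if local observables exist and have the vacuum as a cyclic vector, then all large double cone algebras are non-injective (Corollary~\ref{cor.net}).

Section~\ref{se.prel} fixes notation and states the results we import. Section~\ref{se.coam} proves the co-amenability criterion. Theorems 1 and 2 are proved in Section~\ref{se.per}. Section~\ref{se.ap} contains the application to local nets and the tracial example.

\section{Preliminaries}\label{se.prel}

Inner products are linear in the second variable. The symbol $\odot$ denotes the algebraic tensor product, and norms of tensors of operators are minimal norms.

\subsection{Injectivity and spatial pairs}

\begin{definition}
A pair $(\cN_1,\cN_2)$ of commuting von Neumann algebras is {\it spatial} if
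$\|\sum_i x_iy_i\|\le\|\sum_i x_i\otimes y_i\|$
for all finite families $x_i\in\cN_1$, $y_i\in\cN_2$.
\end{definition}

Multiplication $\cN_1\odot\cN_2\to B(\cH)$ is a $*$-homomorphism, so the pair is spatial as soon as this map is bounded. By \cite{connes,el} (see also \cite{bo}), $\cN$ is injective if and only if $(\cN,\cN')$ is spatial.

Write $\bar x$ for the image of $x$ in the complex conjugate $C^*$-algebra. We use Haagerup's Cauchy--Schwarz inequality \cite{haag}:
\begin{equation}\label{eq:cs}
 \Big\|\sum_i a_i\otimes b_i\Big\|^2\le\Big\|\sum_i a_i\otimes\bar a_i\Big\|\,\Big\|\sum_i b_i\otimes\bar b_i\Big\|.
\end{equation}

\subsection{Compact quantum groups}

Let $G$ be a compact quantum group of Kac type, with coproduct $\delta$ and tracial Haar state $h$ on $L^\infty(G)\subseteq B(L^2(G))$. An {\it orthogonal representation} is a unitary $u=(u_{ij})\in M_N(L^\infty(G))$ with self-adjoint entries and $\delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$. Its character is $\chi=\sum_iu_{ii}$. If $u$ generates $G$, then $G$ is co-amenable exactly when $\|\chi\|=N$ \cite{ban99}.

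The antipode is a $*$-anti-automorphism of $L^\infty(G)$ sending $u_{ij}$ to $u_{ji}$. Hence
\begin{equation}\label{eq:chi}
 \Big\|\sum_{i,j}u_{ij}\otimes\bar u_{ij}\Big\|=\Big\|\sum_{i,j}u_{ij}\otimes u_{ji}\Big\|=\|\delta(\chi)\|=\|\chi\|.
\end{equation}

The quantum group $O_N^+$ is the universal one generated by an $N$-dimensional orthogonal representation $u$. By \cite{ban96}, its irreducible representations are $u^{(0)}=1$, $u^{(1)}=u$, $u^{(2)},\dots$, with $u\otimes u^{(n)}\cong u^{(n-1)}\oplus u^{(n+1)}$ for $n\ge1$, and $\|\chi\|=2$. Writing $N=2\cosh k$ with $k>0$, their dimensions are $d_n=\sinh((n+1)k)/\sinh k$.

\subsection{S-matrices and their algebras}

Let $I$ be a countable set and $\cK=\ell^2(I)$, with basis $(e_i)$. Consider a measurable function $S$ from $\bR$ to the unitaries on $\cK\otimes\cK$ such that, almost everywhere,
\begin{equation}\label{eq:yb}
 S(-\theta)=S(\theta)^*,\qquad
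 S_1(\theta)S_2(\theta+\theta')S_1(\theta')=S_2(\theta')S_1(\theta+\theta')S_2(\theta),
\end{equation}
where $S_1=S\otimes1$ and $S_2=1\otimes S$.

\begin{definition}\label{def.s}
Such a function is a {\it factorizing S-matrix} on $\bC^N$ if $|I|=N$, if $S$ extends to a bounded continuous function on $0\le\operatorname{Im}\theta\le\pi$ that is holomorphic inside, and if
\[
 S^{ij}_{kl}(\mathrm i\pi-\theta)=S^{ki}_{lj}(\theta),\qquad\text{where }S^{ij}_{kl}=\langle e_i\otimes e_j,S(e_k\otimes e_l)\rangle.
\]
It is {\it regular} if it is bounded and holomorphic on $-\kappa<\operatorname{Im}\theta<\pi+\kappa$ for some $\kappa>0$.
\end{definition}

These are the conventions of \cite{ls,al} for neutral particles of equal mass $m>0$. In particular the free theory corresponds to the flip.

Put $\cH_1=L^2(\bR)\otimes\cK$. The {\it twist}
\[
 (T\Psi)(\theta_1,\theta_2)=S(\theta_2-\theta_1)\Psi(\theta_2,\theta_1)
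\]
is a self-adjoint unitary on $\cH_1^{\otimes2}$, and by \eqref{eq:yb} it defines a representation of the symmetric group on $\cH_1^{\otimes n}$. Let $P_n$ be the projection onto the space $\cH_n$ of invariant vectors. Set $\cH=\bigoplus_{n\ge0}\cH_n$, where $\cH_0=\bC\Omega$, and let $\omega$ be the state given by $\Omega$. For $f\in\cH_1$ define
\[
 z^\dagger(f)\Psi=\sqrt{n+1}\,P_{n+1}(f\otimes\Psi)\quad(\Psi\in\cH_n),\qquad \phi(f)=z^\dagger(f)+z^\dagger(f)^*.
\]
Then
\begin{equation}\label{eq:number}
 \|\phi(f)\Psi\|\le2\sqrt{n+1}\,\|f\|\,\|\Psi\|\qquad(\Psi\in\cH_{\le n}).
\end{equation}
So the finite particle vectors are analytic for $\phi(f)$. We use the same symbol for its self-adjoint closure.

We fix a real subspace $H_0\subset L^2(\bR)$ in one of two ways.
\begin{itemize}
\item In the {\it wedge case}, $S$ is a factorizing S-matrix, and $H_0$ consists of the $\xi$ in the Hardy space of the strip $0<\operatorname{Im}\theta<\pi$ with $\xi(\theta+\mathrm i\pi)=\overline{\xi(\theta)}$.
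\item In the {\it tracial case}, $H_0=L^2(\bR,\bR)$, and we require that for all real-valued $f_1,\dots,f_4\in\cH_1$,
\begin{equation}\label{eq:cyc}
 \langle f_1\otimes f_2,T(f_3\otimes f_4)\rangle=\langle f_2\otimes f_4,T(f_1\otimes f_3)\rangle .
\end{equation}
\end{itemize}
In both cases $\cM$ is the von Neumann algebra generated by the unitaries $\exp(\mathrm i\phi(\xi\otimes e_j))$, for $\xi\in H_0$ and $j\in I$.

\begin{theorem}[\cite{cl}; see also \cite{bs,ls,al}]\label{th.std}
In both cases $\Omega$ is cyclic and separating for $\cM$, and the modular conjugation $J$ acts on $\cH_1$ by complex conjugation. In the tracial case the modular operator $\Delta$ is $1$. In the wedge case $\Delta^{\mathrm it}$ is, up to a rescaling of $t$, the unitary $V_t$ that translates all the variables $\theta$ by $t$.
\end{theorem}

We identify $\bar x$ with $JxJ\in\cM'$ for $x\in\cM$. In both cases $\gamma_t=\operatorname{Ad}V_t$ is an automorphism of $\cM$ and $V_t\Omega=\Omega$, so $V_t$ commutes with $\Delta$. The only vectors fixed by all $V_t$ are the multiples of $\Omega$.

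In the wedge case the $V_t$ are the Lorentz boosts, and $\cM$ is localized in $W=\{x_1<-|x_0|\}$. Translation by $(0,-a)$ is the unitary $U_a$ that multiplies $\cH_n$ by $\exp(\mathrm ima\sum_l\sinh\theta_l)$. For $a\ge0$, multiplication by $\exp(\mathrm ima\sinh\theta)$ maps $H_0$ into itself. Thus the algebras $\cM_a=U_a\cM U_a^*$ decrease as $a$ increases.

\section{Injectivity implies co-amenability}\label{se.coam}

A {\it quantum symmetry} of $S$ is a compact quantum group $G$ of Kac type together with a block diagonal matrix $u=(u_{ij})_{i,j\in I}$ whose blocks are orthogonal representations, such that $u_{13}u_{23}$ commutes with every $S(\theta)\otimes1$. We fix one for this section, along with a finite union of blocks $F\subseteq I$. Put $N=|F|$ and $\chi=\sum_{i\in F}u_{ii}$.

\begin{theorem}\label{th.coam}
In both the wedge case and the tracial case, if $\cM$ is injective then $\|\chi\|=N$.
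\end{theorem}

The first step is to make $G$ act on $\cM$. Let $u_{1,n+1}u_{2,n+1}\cdots u_{n,n+1}$ act on $\cH_1^{\otimes n}\otimes L^2(G)$ through the copies of $\cK$. It commutes with $T$ in every position, hence with $P_n\otimes1$. Summing over $n$ gives a unitary representation $\bu\in B(\cH)\bar\otimes L^\infty(G)$ of $G$. It commutes with $V_t\otimes1$, is the identity on $\Omega\otimes L^2(G)$, and preserves $\cD=\bigcup_n\cH_{\le n}\otimes L^2(G)$.

\begin{lemma}\label{le.act}
The formula $\alpha(x)=\bu(x\otimes1)\bu^*$ defines an injective normal $*$-homomorphism $\alpha:\cM\to\cM\bar\otimes L^\infty(G)$ with
\[
 (\alpha\otimes\id)\alpha=(\id\otimes\delta)\alpha,\qquad(\omega\otimes\id)\alpha=\omega(\cdot)1,\qquad\alpha\gamma_t=(\gamma_t\otimes\id)\alpha .
\]
\end{lemma}
\begin{proof}
Only the assertion about the range needs an argument. Fix $\xi\in H_0$ and put $\phi_j=\phi(\xi\otimes e_j)$. A creation operator inserts its particle in the first position, so on $\cD$
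\[
 \bu(z^\dagger(\xi\otimes e_j)\otimes1)\bu^*=\sum_iz^\dagger(\xi\otimes e_i)\otimes u_{ij},
\]
a finite sum. Since $u_{ij}^*=u_{ij}$, adding the adjoint relation gives
\begin{equation}\label{eq:cov}
 \bu(\phi_j\otimes1)\bu^*=\sum_i\phi_i\otimes u_{ij}\qquad\text{on }\cD .
\end{equation}
The left side is essentially self-adjoint on $\cD$. The right side, defined on the intersection of the domains of the $\phi_i\otimes1$ involved, is a symmetric extension of it that commutes with all unitaries in $(\cM\bar\otimes L^\infty(G))'$. The two operators have the same closure, which is therefore affiliated with $\cM\bar\otimes L^\infty(G)$. So this algebra contains $\alpha(\exp(\mathrm i\phi_j))$.
\end{proof}

For the rest of the section $i,j,l,l',p,p'$ range over $F$. A {\it multiplet} is a family $(x_j)$ of self-adjoint elements of $\cM$ with $\alpha(x_j)=\sum_ix_i\otimes u_{ij}$.

\begin{lemma}\label{le.approx}
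For $\xi\in H_0$ there is a sequence of multiplets $(x_j^{(n)})$ with $x^{(n)}_j\Omega\to\xi\otimes e_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $y_i=\phi_i1_{[-n,n]}(\phi_i)$, so that $y_i\Omega\to\xi\otimes e_i$ as $n\to\infty$. Put
\[
 x_j=\sum_i(\id\otimes h)\big(\alpha(y_i)(1\otimes u_{ji})\big).
\]
These elements are self-adjoint because $h$ is a trace. The identity $1\otimes u_{ji}=\sum_l\delta(u_{li})(u_{lj}\otimes1)$ and the invariance $(\id\otimes h)\delta=h(\cdot)1$ give $\alpha(x_j)=\sum_lx_l\otimes u_{lj}$. Finally,
\[
 x_j\Omega=\sum_i(\id\otimes h)\big(\bu(1\otimes u_{ji})\big)\,y_i\Omega\ \longrightarrow\ \sum_{i,l}h(u_{li}u_{ji})\,\xi\otimes e_l=\xi\otimes e_j.\qedhere
\]
\end{proof}

These multiplets are not uniformly bounded. We therefore need an estimate that involves only their vacuum expectations.

\begin{proposition}\label{pr.ineq}
Suppose $(\cM,\cM')$ is spatial. For every multiplet $(x_j)$, with Gram matrix $g=(\omega(x_ix_j))_{i,j}$,
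\[
 \sum_j\langle x_j\Omega,Jx_j\Omega\rangle\le\sqrt{N\|\chi\|}\ \|g\| .
\]
\end{proposition}
\begin{proof}
We average over the $\gamma_t$ and cut by an invariant projection, in order to turn $\|g\|$ into a bound on an operator norm. Fix $\varepsilon>0$.

\medskip
{\bf Averaging.} By the mean ergodic theorem, the projection onto $\bC\Omega$ is a strong limit of convex combinations of the $V_t$. So we can choose finitely many $t_\nu\in\bR$ and weights $\lambda_\nu\ge0$ of sum $1$ such that, with
\[
 x_{\nu j}=\sqrt{\lambda_\nu}\,\gamma_{t_\nu}(x_j),\qquad A_{ij}=\sum_\nu x_{\nu i}x_{\nu j}-g_{ij}1,\qquad b=\sum_{i,j}A_{ij}^*A_{ij},
\]
we have $\omega(b)\le\varepsilon^3$. Each $(x_{\nu j})_j$ is a multiplet, and invariance of $\omega$ gives $g_{ij}1=\sum_{l,p}g_{lp}u_{li}u_{pj}$. Hence $\alpha(A_{ij})=\sum_{l,p}A_{lp}\otimes u_{li}u_{pj}$, and
\[
 \alpha(b)=\sum_{l,p,l',p'}A_{lp}^*A_{l'p'}\otimes\sum_{i,j}u_{pj}u_{li}u_{l'i}u_{p'j}=b\otimes1 .
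\]

\medskip
{\bf Cutting.} Let $e=1_{[0,\varepsilon^2]}(b)$. Then $\alpha(e)=e\otimes1$, $\omega(1-e)\le\varepsilon$ and $\|A_{ij}e\|\le\varepsilon$. The elements $y_{\nu j}=ex_{\nu j}e$ again form multiplets. The rectangular matrix $Y=(y_{\nu j})_{\nu,j}$ satisfies
\begin{equation}\label{eq:Y}
 \|Y\|^2\le\|(x_{\nu j}e)_{\nu,j}\|^2=\big\|(e(g_{ij}+A_{ij})e)_{i,j}\big\|\le\|g\|+N\varepsilon .
\end{equation}

For a family $w=(w_{\nu j})$ in $\cM$ define a norm $q$ by
\[
 q(w)^2=\sum_{\nu,j}\|\Delta^{1/4}w_{\nu j}\Omega\|^2=\sum_{\nu,j}\omega(w_{\nu j}\bar w_{\nu j}).
\]
By Cauchy--Schwarz, $q(w)^4\le\big(\sum\|w_{\nu j}\Omega\|^2\big)\big(\sum\|w_{\nu j}^*\Omega\|^2\big)$. Apply this to each of the two terms in
\[
 x_{\nu j}-y_{\nu j}=x_{\nu j}(1-e)+(1-e)x_{\nu j}e .
\]
With $C=\sum_j\|x_j\|^2$, in each case one factor is at most $C$ and the other at most $C\varepsilon$. Since the $V_t$ commute with $\Delta$, we conclude that
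\begin{equation}\label{eq:q}
 q(Y)\ge\Big(\sum_j\langle x_j\Omega,Jx_j\Omega\rangle\Big)^{1/2}-2(C^2\varepsilon)^{1/4}.
\end{equation}

\medskip
{\bf The minimal norm.} Put $z_{ij}=\sum_\nu y_{\nu i}\otimes\bar y_{\nu j}$. The matrix $z=(z_{ij})$ is the product of $(y_{\nu i}\otimes1)_{i,\nu}$ and $(1\otimes\bar y_{\nu j})_{\nu,j}$. As the $y_{\nu j}$ are self-adjoint, both have norm $\|Y\|$, so $\|z\|\le\|Y\|^2$. Compressing $z\otimes\bar z$ by the unit vector $N^{-1/2}\sum_ie_i\otimes\bar e_i$ gives $\|\sum_{i,j}z_{ij}\otimes\bar z_{ij}\|\le N\|Y\|^4$.

The map $\alpha\otimes\id$ is isometric for the minimal norm. Using spatiality, then \eqref{eq:cs} and \eqref{eq:chi}, we obtain
\[
 q(Y)^2\le\Big\|\sum_{\nu,j}y_{\nu j}\otimes\bar y_{\nu j}\Big\|
 =\Big\|\sum_{i,j}u_{ij}\otimes z_{ij}\Big\|\le\sqrt{N\|\chi\|}\ \|Y\|^2 .
\]
Combine this with \eqref{eq:Y} and \eqref{eq:q}, and let $\varepsilon\to0$.
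\end{proof}

It remains to choose test vectors. In the wedge case let $\xi_s\in H_0$, for $s>0$, be the unit vector that is a positive multiple of $\exp(-(\theta-\mathrm i\pi/2)^2/2s)$. For $a\ge0$ put
\[
 \rho(s,a)=\langle J(\xi_s\otimes e_j),U_a(\xi_s\otimes e_j)\rangle=\int_\bR\xi_s(\theta)^2e^{\mathrm ima\sinh\theta}\,d\theta .
\]
Moving the contour to $\bR+\mathrm i\pi/2$ and applying Jensen's inequality, we find
\begin{equation}\label{eq:rho}
 \rho(s,a)=\frac{e^{-\pi^2/4s}}{\sqrt{\pi s}}\int_\bR e^{-\theta^2/s}e^{-ma\cosh\theta}\,d\theta\ \ge\ \exp\Big(-\frac{\pi^2}{4s}-ma\,e^{s/4}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.coam}]
If $\cM$ is injective then $(\cM,\cM')$ is spatial. Let $\xi\in H_0$ be a unit vector. The Gram matrices of the multiplets in Lemma~\ref{le.approx} converge to the identity, so Proposition~\ref{pr.ineq} gives
\[
 N\int_\bR\xi(\theta)^2\,d\theta\le\sqrt{N\|\chi\|}.
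\]
In the tracial case the integral is $1$. In the wedge case, for $\xi=\xi_s$, it is $e^{-\pi^2/4s}$, which tends to $1$ as $s\to\infty$. Thus $\|\chi\|\ge N$. The reverse inequality holds because $\|u_{ii}\|\le1$.
\end{proof}

\begin{remark}
If the flip lies in the linear span of the $S(\theta)$, as it does for the $O(N)$ sigma models, then the $u_{ij}$ commute and the theorem imposes no restriction. The same is true for scalar S-matrices.
\end{remark}

\section{The periodic S-matrices have non-injective wedge algebras}\label{se.per}

Let $N\ge3$, and let $E$ be the operator on $\bC^N\otimes\bC^N$ with $E^{ij}_{kl}=\delta_{ij}\delta_{kl}$. A factorizing S-matrix is {\it of Temperley--Lieb type} if its values lie in the span of $1$ and $E$. For the defining representation $u$ of $O_N^+$, the vector $\sum_ie_i\otimes e_i$ is fixed by $u_{13}u_{23}$. So $O_N^+$ is a quantum symmetry of every such S-matrix.

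\begin{theorem}\label{th.tl}
Let $S$ be of Temperley--Lieb type. Then $\cM$ is not injective, and there is $a_0>0$ such that $(\cM_a,\cM')$ is not spatial for $0\le a\le a_0$.
\end{theorem}

\begin{theorem}\label{th.dist}
For every $0<c<\frac12$ there is $N_0$ with the following property. If $N\ge N_0$ and $S$ is of Temperley--Lieb type on $\bC^N$, then $(\cM_a,\cM')$ is not spatial for $0\le ma\le c\log N$.
\end{theorem}

Two preparations precede the proofs. The first is the solution of \cite{hst}, which we check against Definition~\ref{def.s}.

\begin{proposition}\label{pr.exist}
For every $N\ge3$ there is a regular factorizing S-matrix of Temperley--Lieb type on $\bC^N$ with $S(0)=-1$.
\end{proposition}
\begin{proof}
Write $N=2\cosh k$ with $k>0$, and put $p=e^{-2k}$. Define
\[
 g(w)=\prod_{j\ge1}\frac{1-p^{2j}w}{1-p^{2j-1}w},\qquad
 \sigma(v)=e^{-v}\frac{g(e^{-2v})}{g(e^{2v})},\qquad f(v)=\frac{\sinh v}{\sinh(k-v)} .
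\]
The product telescopes to give $g(w)g(pw)=(1-pw)^{-1}$. With $z=e^{-2v}$, the cases $w=1/z$ and $w=z/p$ yield
\[
 \sigma(k-v)=e^{v-k}\frac{g(p/z)}{g(z/p)}=e^{v-k}\frac{(1-z)\,g(z)}{(1-p/z)\,g(1/z)}=\sigma(v)f(v).
\]
Set $v=k\theta/\mathrm i\pi$ and
\[
 S(\theta)=-\sigma(v)1-\sigma(k-v)E=-\sigma(v)\big(1+f(v)E\big).
\]
Then $S(0)=-1$. The function $g$ is holomorphic for $|w|<p^{-1}$, and $1/g$ is holomorphic for $|w|<p^{-2}$. So $\sigma$ is holomorphic for $-k/2<\operatorname{Re}v<2k$, and $S$ is holomorphic for $-\pi/2<\operatorname{Im}\theta<3\pi/2$. It has a real period, so it is bounded on closed substrips.

The permutation of indices in Definition~\ref{def.s} exchanges $1$ and $E$, while $\theta\mapsto\mathrm i\pi-\theta$ exchanges $v$ and $k-v$. This proves the crossing relation.

For real $\theta$ the number $v$ is imaginary. Since $E/N$ is a projection, $S(\theta)$ has the eigenvalues $-\sigma(v)$ and $-\sigma(v)\sinh(k+v)/\sinh(k-v)$. Both have modulus one and are conjugated by $v\mapsto-v$. Thus $S(\theta)$ is unitary and $S(-\theta)=S(\theta)^*$.

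Finally, the relations $E_i^2=NE_i$, $E_1E_2E_1=E_1$ and $E_2E_1E_2=E_2$ reduce the Yang--Baxter equation to
\[
 f(v+v')\big(1-f(v)f(v')\big)=f(v)+f(v')+Nf(v)f(v').
\]
After multiplication by $\sinh(k-v)\sinh(k-v')$, both sides equal $\sinh k\,\sinh(v+v')$.
\end{proof}

The second preparation is an operator-valued form of the degree one Haagerup inequality for $O_N^+$ (cf.\ Vergnioux \cite{verg}).

\begin{lemma}\label{le.khin}
Every $O_N^+$-multiplet $(x_j)$ satisfies
$\|\sum_jx_j\otimes\bar x_j\|\le3N^{-1/2}\|\sum_jx_j^2\|$.
\end{lemma}
\begin{proof}
Let $K_n$ be the space of $u^{(n)}$, and let $Q_n$ be the projection of $L^2(O_N^+)$ onto the span of its coefficients. By the fusion rules, $u_{ij}=\ell_{ij}+\ell_{ij}^*$ with $\ell_{ij}=\sum_nQ_{n+1}u_{ij}Q_n$.

The elements $\sqrt{d_n}\,u^{(n)}_{\mu\nu}$ form an orthonormal basis of the range of $Q_n$, which identifies it with $\bar K_n\otimes K_n$. Let $\pi_n:K_1\otimes K_n\to K_{n+1}$ be a co-isometric intertwiner. Under these identifications, the row operator $(\ell_{ij})_{(i,j)}$ is the direct sum of the maps $\sqrt{d_n/d_{n+1}}\ \bar\pi_n\otimes\pi_n$. Hence
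\[
 \Big\|\sum_{i,j}\ell_{ij}\ell_{ij}^*\Big\|=\sup_n\frac{d_n}{d_{n+1}}\le e^{-k}\le\frac2N .
\]
Put $b_{ij}=x_i\otimes\bar x_j$. These are self-adjoint, and $\|\sum b_{ij}^2\|=\|\sum x_j^2\|^2$. Applying $\alpha\otimes\id$, we get
\[
 \Big\|\sum_jx_j\otimes\bar x_j\Big\|=\Big\|\sum_{i,j}u_{ij}\otimes b_{ij}\Big\|\le2\Big\|\sum_{i,j}\ell_{ij}\otimes b_{ij}\Big\|\le2\sqrt{\frac2N}\ \Big\|\sum_jx_j^2\Big\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.tl}]
For $O_N^+$ we have $\|\chi\|=2<N$, so $\cM$ is not injective by Theorem~\ref{th.coam}. Hence there are finite families $x_i\in\cM$ and $y_i\in\cM'$ with $\|\sum x_iy_i\|>\|\sum x_i\otimes y_i\|$. Replace each $x_i$ by $U_ax_iU_a^*$. The right side does not change. The operator on the left is strongly continuous in $a$, so its norm is lower semicontinuous, and the strict inequality persists for small $a$.
\end{proof}

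The averaging in Proposition~\ref{pr.ineq} gives no control on $a_0$, because boosts do not commute with translations. For large $N$, Lemma~\ref{le.khin} lets us dispense with it.

\begin{proof}[Proof of Theorem \ref{th.dist}]
Choose $s>0$ with $c'=ce^{s/4}<\frac12$, then $\eta>0$ with $c'+\eta<\frac12$, and then an integer $p$ with $\eta(2p-1)\ge1$. None of these depends on $N$ or $S$. Put $f_j=\xi_s\otimes e_j$, $\phi_j=\phi(f_j)$ and $L=N^\eta$.

By \eqref{eq:number}, the finite particle vectors are analytic for $\sum_j\phi_j^2$. Its closure $r$ is positive and self-adjoint, and
\begin{equation}\label{eq:moments}
 \|r^p\Psi\|\le C_pN^p\|\Psi\|\quad(\Psi\in\cH_{\le1}),\qquad C_p=4^p\sqrt{(2p+1)!}\,.
\end{equation}
The argument in Lemma~\ref{le.act} shows that $r$ is affiliated with $\cM$. By \eqref{eq:cov} and $\sum_ju_{ij}u_{lj}=\delta_{il}$, the unitary $\bu$ commutes with $r\otimes1$.

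The identity $\sum_j\|\phi_j\Psi\|^2=\langle\Psi,r\Psi\rangle$ holds for finite particle vectors. By closure, $\dom r\subseteq\dom\phi_j$, the identity holds on $\dom r$, and \eqref{eq:cov} holds on $\dom(r\otimes1)$. Let $e=1_{[0,LN]}(r)$. It follows that the operators $x_j=e\phi_je$ are bounded and form a multiplet, with $\sum_jx_j^2\le re\le LN$. Lemma~\ref{le.khin} gives
\begin{equation}\label{eq:upper}
 \Big\|\sum_jU_ax_jU_a^*\otimes\bar x_j\Big\|=\Big\|\sum_jx_j\otimes\bar x_j\Big\|\le3N^{1/2+\eta}.
\end{equation}

Next we estimate the effect of the cut on the vacuum. We have
\[
 f_j-x_j\Omega=(1-e)f_j+e\phi_j(1-e)\Omega .
\]
By \eqref{eq:moments}, $\|(1-e)f_j\|\le C_pL^{-p}$ and
\[
 \sum_j\|\phi_j(1-e)\Omega\|^2=\langle\Omega,r(1-e)\Omega\rangle\le(LN)^{1-2p}\|r^p\Omega\|^2\le C_p^2NL^{1-2p}.
\]
Our choice of $p$ makes $NL^{1-2p}\le1$, so $\big(\sum_j\|f_j-x_j\Omega\|^2\big)^{1/2}\le2C_p$. For $0\le ma\le c\log N$, the bound \eqref{eq:rho} now gives
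\begin{align*}
 \Big\|\sum_j\bar x_j\,U_ax_jU_a^*\Big\|&\ge\Big|\sum_j\langle Jx_j\Omega,U_ax_j\Omega\rangle\Big|
 \ \ge\ N\rho(s,a)-4C_p\sqrt N-4C_p^2\\
 &\ge e^{-\pi^2/4s}N^{1-c'}-4C_p\sqrt N-4C_p^2 .
\end{align*}
Since $1-c'>\frac12+\eta$, this exceeds the bound \eqref{eq:upper} for all large $N$.
\end{proof}

\section{Local nets and tracial algebras}\label{se.ap}

We first draw the consequences for field theory. Let $S$ be of Temperley--Lieb type, with $N\ge3$.

\begin{corollary}\label{cor.split}
For $a$ in the range given by Theorem~\ref{th.tl} or Theorem~\ref{th.dist}, no injective von Neumann algebra $\cN$ satisfies $\cM_a\subseteq\cN\subseteq\cM$.
\end{corollary}
\begin{proof}
Otherwise $(\cN,\cN')$ would be spatial. Since $\cM_a\subseteq\cN$ and $\cM'\subseteq\cN'$, so would $(\cM_a,\cM')$.
\end{proof}

\begin{corollary}\label{cor.net}
Let $O\mapsto\cA(O)$ be an isotonous, Poincar\'e covariant net of von Neumann algebras on $\cH$, indexed by open double cones. Suppose that $\cA(O)\subseteq\cM$ for $O\subseteq W$, and that $\Omega$ is cyclic for $\cN=\bigvee_{O\subseteq W}\cA(O)$. Then $\cA(O)$ is non-injective for every $O$ of sufficiently large proper diameter.
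\end{corollary}
\begin{proof}
The algebra $\cN\subseteq\cM$ is invariant under the boosts, which form the modular group of $\cM$. Since $\Omega$ is cyclic for $\cN$, Takesaki's theorem \cite{tak} gives $\cN=\cM$.

Let $O_R$ be the double cone over the interval $(-R,0)$ at time zero. Each double cone in $W$ lies in some $O_R$, so the increasing family $\cA(O_R)$ generates $\cM$. Injectivity passes to the closure of an increasing union. By Theorem~\ref{th.tl}, the set of $R$ for which $\cA(O_R)$ is injective must therefore be bounded. Every double cone of proper diameter $R$ is a Poincar\'e transform of $O_R$.
\end{proof}

This applies to the maximal net of \cite{lech,ls,al}, given by $\cA(O_R)=\cM\cap\cM_R'$, and to all its covariant subnets. So for the periodic S-matrices the inverse scattering construction contains no net of hyperfinite local algebras for which the vacuum is cyclic in a wedge.

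The phenomenon also occurs in the presence of a trace.

\begin{proposition}\label{pr.trace}
There is a twist $T$ with $T^2=1$ whose Bo\.zejko--Speicher algebra has a faithful tracial vacuum state and is not injective.
\end{proposition}
\begin{proof}
Let $\Gamma=\bZ_2*\bZ_2*\bZ_2$, let $F$ be its set of three generators, and let $I$ be the set of their conjugates. The unitary $B(e_g\otimes e_{g'})=e_{gg'g}\otimes e_g$ on $\ell^2(I)^{\otimes2}$ satisfies the braid relation. In the manner of the anyonic exchange factors of \cite{lm}, put $S(\theta)=B$ for $\theta<0$ and $S(\theta)=B^{-1}$ for $\theta>0$. The sign of $\theta+\theta'$ agrees with that of $\theta$ or that of $\theta'$, so \eqref{eq:yb} follows from the braid relation.

For real-valued $f_1,\dots,f_4\in L^2(\bR\times I)$ set
\[
 \Phi(f_1,f_2;f_3,f_4)=\iint_{s<t}\ \sum_{g,g'\in I}f_1(s,g)f_2(s,g)f_3(t,gg'g)f_4(t,g')\,ds\,dt .
\]
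This is symmetric in $f_1,f_2$. It is also symmetric in $f_3,f_4$, because each $g\in I$ is an involution. Both sides of \eqref{eq:cyc} equal $\Phi(f_2,f_3;f_1,f_4)+\Phi(f_1,f_4;f_2,f_3)$. We are thus in the tracial case, and $\omega$ is a faithful trace by Theorem~\ref{th.std}.

Since $B$ preserves the product of the two labels, the diagonal matrix $u=\operatorname{diag}(\lambda_g)_{g\in I}$ over the group von Neumann algebra of $\Gamma$ is a quantum symmetry of $S$. Here $\chi=\sum_{g\in F}\lambda_g$ is the adjacency operator of the trivalent tree, so $\|\chi\|=2\sqrt2<3$ \cite{kesten}. By Theorem~\ref{th.coam}, $\cM$ is not injective.
\end{proof}

\end{document}
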